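\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

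\title[Free Spaces over Arbitrary Unions]{Lipschitz Free Spaces over Unions of Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a metric space $X$ be the union of finitely many subsets $X_1,\dots,X_k$. We prove that the Lipschitz free space of $X$ is isomorphic to an $L^1$-space if and only if the same is true of every $X_i$. Freeman and Gartland obtained the ``if'' direction for separable pieces of finite Nagata dimension, and we remove both assumptions. More generally, adjoining a piece whose free space is isomorphic to an $L^1$-space to any metric space changes the free space only by an $L^1$ summand. We also determine the optimal dependence on the number of pieces: the constant with which the free space of the union is complemented in $L^1$ grows like $\log k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

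\section{Introduction}

This paper studies how the Lipschitz free space $\F(X)$ of a finite union of metric spaces is related to the free spaces of the pieces (definitions are collected in Section~\ref{S:prelims}). Our starting point is the main theorem of Freeman and Gartland \cite{FG22}, which settled a question of Kaufmann about two tangent curves. It states that if $X=X_1\cup X_2$ is separable, each $X_i$ has finite Nagata dimension, and each $\F(X_i)$ is isomorphic to an $L^1$-space, then $\F(X)$ is isomorphic to an $L^1$-space.

The dimension hypothesis is what supplies linear extension operators in \cite{FG22}. It is a real restriction, since Aliaga and Medina \cite[Theorem 1.3]{AM26} have constructed a space of infinite Nagata dimension whose free space is isomorphic to $\ell^1$. We show that the hypothesis on the free spaces alone produces all the operators that are needed. This leads to a union theorem with no side conditions, and to estimates that are sharp in the number of pieces.

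\subsection{Isomorphism Results}

By an \emph{$L^1$-space} we mean $L^1(\mu)$ for an arbitrary measure $\mu$. We write $\approx$ for linear isomorphism.

\begin{thm}\label{T:union}
Suppose $X=X_1\cup\dots\cup X_k$ is a metric space. Then $\F(X)$ is isomorphic to an $L^1$-space if and only if every $\F(X_i)$ is. In that case, if $X$ is infinite, then
\[\F(X)\approx \F(X_1)\oplus\dots\oplus\F(X_k).\]
\end{thm}

We deduce Theorem~\ref{T:union} from the following statement, in which nothing is assumed about one of the two pieces.

\begin{thm}\label{T:one_sided}
Suppose $X=A\cup Y$ is a metric space, $Y$ is closed, and $\F(A)$ is isomorphic to an $L^1$-space. Then $\F(X/Y)$ is isomorphic to an $L^1$-space, and $\F(X)\approx\F(Y)\oplus\F(X/Y)$.
\end{thm}

The requirement that $Y$ be closed costs nothing, because $\F(Y)=\F(\overline Y)$. Taking $A=X$, we see that having a free space isomorphic to an $L^1$-space passes to every metric quotient. In \cite{FG22} this was shown for quasiconformal trees and, under further hypotheses, for quotients by sets of finite Nagata dimension.

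\subsection{Quantitative Results}

Let $\gamma(X)$ denote the infimum of the constants $K\ge1$ such that $\F(X)$ is $K$-complemented in an $L^1$-space. We will see in Theorem~\ref{T:classification} that $\gamma(X)<\infty$ exactly when $\F(X)$ is isomorphic to an $L^1$-space. Adjoining the pieces one at a time loses a factor at each step. By treating them all at once, we obtain the following.

\begin{thm}\label{T:log}
There are universal constants $c,C>0$ such that the following hold for all $k\geq2$ and $D,\lambda\geq1$.
\begin{enumerate}[(i)]
\item Suppose $X=X_1\cup\dots\cup X_k$, and each $X_i$ is bi-Lipschitz equivalent with distortion at most $D$ to a space $Y_i$ with $\gamma(Y_i)\le\lambda$. Then
\[\gamma(X)\le C\lambda^3\,D\log k.\]
\item There is a finite space $X$ as in (i), with $\lambda=2$, for which $\gamma(X)\geq c\,D\log k$.
\end{enumerate}
\end{thm}

Thus the bound is optimal in $k$ and $D$ simultaneously. For pieces that embed into trees it takes the following form.

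\begin{corollary}\label{C:trees}
If $X$ is a union of $k\ge2$ sets, each of which embeds into an $\R$-tree with distortion at most $D$, then $\gamma(X)=O(D\log k)$. In particular, $X$ and $\F(X)$ embed into an $L^1$-space with distortion $O(D\log k)$. These bounds are optimal.
\end{corollary}

When the pieces are single points, this is the logarithmic bound for $k$-point spaces that follows from \cite{FRT04}. Quantitative union problems have been studied for ultrametric pieces in \cite{MN13} and for Euclidean pieces in \cite{MM16,CMMV26}.

The geometric input for all of these results is that a space with $\gamma(X)<\infty$ has padded random partitions at every scale (Theorem~\ref{T:padded}). The closest earlier results that we know of are the following. Gartland, Vergara, and Zheng \cite{GVZ26} proved that a bounded degree graph has Property~A whenever it coarsely embeds into a space whose free space embeds into $L^1$. Aliaga and Medina \cite{AM26} obtained separating partitions from stochastic embeddings into trees.

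We turn partitions into operators by the method of Lee and Naor \cite{LN05}. The proof of Theorem~\ref{T:log} applies the random ordering and random radius of \cite{CKR05,FRT04} to pieces instead of points. It links consecutive scales by product measures, as is done in oblivious routing \cite{RGHZL22}. Two questions that we do not settle, including the best power of $\lambda$ in Theorem~\ref{T:log}, are stated in Remark~\ref{R:open}.

Section~\ref{S:prelims} fixes notation and lists the results we quote. Section~\ref{S:partitions} constructs the random partitions. Theorems~\ref{T:union} and~\ref{T:one_sided} are proved in Section~\ref{S:two}, and Theorem~\ref{T:log} (via Theorem~\ref{T:splitting}) in Section~\ref{S:many}.

\section{Preliminaries}\label{S:prelims}

Banach spaces are real, and the pieces of a union are nonempty. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. We denote closed balls by $B(x;r)$ and density character by $\dens$. A bijection has \emph{distortion} at most $D$ if the product of its Lipschitz constant and that of its inverse is at most $D$.

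\subsection{Lipschitz Free Spaces and $L^1$-Spaces}

Let $\Lip_0(X)$ be the space of real Lipschitz functions on $(X,d)$ that vanish at a base point, normed by the Lipschitz constant. The \emph{Lipschitz free space} $\F(X)$ is the closed span in $\Lip_0(X)^*$ of the differences $\delta_x-\delta_y$ of point evaluations. Its dual is $\Lip_0(X)$. It does not depend on the base point and does not change when $X$ is completed. If $A\subset X$, then $\F(A)\subset\F(X)$ isometrically. An $L$-Lipschitz map $\Theta$ from $X$ into a Banach space has a \emph{linearization}: an operator on $\F(X)$ of norm at most $L$ that sends $\delta_x-\delta_y$ to $\Theta(x)-\Theta(y)$.

For a nonempty closed set $Y\subset X$, the \emph{metric quotient} $X/Y$ collapses $Y$ to a point and carries the distance $\min\{d(x,y),d(x,Y)+d(y,Y)\}$. We have $\F(X/Y)=\F(X)/\F(Y)$. See \cite{Wea18} for these facts.

Let $\Prob(A)\subset\ell^1(A)$ be the set of probability vectors on $A$ whose support $\supp p=\{z:p(z)>0\}$ is bounded. For $p,q\in\Prob(A)$, the difference $p-q$ lies in $\F(A)$, and
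\begin{equation}\label{E:TV}
\|p-q\|_{\F(A)}\le \diam(\supp p\cup\supp q)\,\|p-q\|_1.
\end{equation}

A Banach space $V$ is \emph{$K$-complemented} in $W$ if there are operators $J:V\to W$ and $Q:W\to V$ with $QJ=\mathrm{id}_V$ and $\|J\|\|Q\|\le K$. It is \emph{complemented} in $W$ if this holds for some $K$.

We use the following standard properties of $L^1$-spaces freely (see \cite{JL01}). An $\ell^1$-sum or an ultraproduct of $L^1$-spaces is lattice isometric to an $L^1$-space. Every $L^1$-space is an $\ell^1$-sum of spaces $L^1(\mu)$ with $\mu$ finite. Every separable $L^1$-space is $1$-complemented in $L^1([0,1])$. Finally, an operator into the dual of an $L^1$-space extends to any larger domain with the same norm.

\subsection{Auxiliary Metric Definitions}

We need two kinds of random decompositions. The first goes back to Bartal \cite{Bar96}, and the second is a variant of the padded partitions used in \cite{LN05}. Both are defined on finite subsets, so no measurability questions arise.

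\begin{definition}
Let $K,\beta\geq1$, and let $X$ be a metric space.
\begin{enumerate}[(i)]
\item $X$ is \emph{$K$-separating} if, for every finite $F\subset X$ and $\Delta>0$, there is a random partition of $F$ into sets of diameter at most $\Delta$ that separates any given $x,y\in F$ with probability at most $Kd(x,y)/\Delta$.
\item $X$ is \emph{$\beta$-padded} if, for every finite $F\subset X$ and $t>0$, there is a random family of nonempty subsets of $F$ whose members have diameter at most $\beta t$ and mutual distances at least $t$, and which covers any given point of $F$ with probability at least $1/2$.
\end{enumerate}
\end{definition}

A \emph{fragment} is a bi-Lipschitz image of a compact subset of $\R$ of positive measure. We will repeatedly use the cutoff function
\[\phi(s):=\min\{1,\max\{2-s,0\}\}.\]

The next lemma lists the results from the literature that we need in order to identify isomorphism types. They are used only in Theorem~\ref{T:classification}.

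\begin{lemma}\label{L:facts}
The following statements hold.
\begin{enumerate}[(a)]
\item If $X$ is complete and contains no fragment, then $\F(X)$ has the Radon--Nikod\'ym property \cite[Theorem C]{AGPP22}.
\item If $\mu$ is finite and $V$ has the Radon--Nikod\'ym property, then every operator $T:L^1(\mu)\to V$ factors through $\ell^1$ as $T=T_2T_1$, with $\|T_1\|\le2\|T\|$ and $\|T_2\|\le1$ \cite{LS73}, \cite[Theorem III.1.8]{DU77}.
\item A space complemented in $\ell^1(S)$ is isomorphic to $\ell^1(S')$ for some set $S'$ \cite{Kot66}.
\item If $X$ is complete, $H\subset\F(X)$ is weakly compact, and $\eps>0$, then $H$ lies in the $\eps$-neighborhood of $\F(M)$ for some compact $M\subset X$ \cite[Theorem 2.3]{ANPP21}. In particular, $H$ is separable.
\item Every fragment contains a fragment parametrized with distortion at most $2$ \cite[Lemma 4]{Kir94}. If $M\subset\R$ is compact and has positive measure, then $\F(M)$ is isometric to $L^1([0,1])\oplus_1\ell^1(S)$ for some set $S$ \cite[Theorem 3.2]{God10}.
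\item An infinite metric space of density $\tau$ contains $\tau$ pairwise disjoint nonempty open sets \cite[Theorem 8.1]{Hod84}.
\item If $V$ and $W$ are complemented in each other, and $W$ is isomorphic to the $\ell^1$-sum of countably infinitely many copies of itself, then $V\approx W$ \cite{Pel60}.
\end{enumerate}
\end{lemma}

\section{Random Partitions from $L^1$ Structure}\label{S:partitions}

The main goal of this section is the following substitute for finite Nagata dimension.

\begin{theorem}\label{T:padded}
If $\gamma(X)<\infty$, then $X$ is $\beta$-padded for some $\beta\lesssim\gamma(X)^2$.
\end{theorem}

\subsection{An Isoperimetric Estimate}

Throughout this subsection, fix $\lambda>\gamma(X)$, a finite set $F\subset X$, and $t>0$. We first extract finite data from the factorization through $L^1$.

\begin{lemma}\label{L:flows}
There are finitely many functions $g_a:F\to\R$ and sets $B_a\subset F$, each $B_a$ a union of two sets of diameter at most $2t$, such that for $x,y\in F$,
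\begin{align}
\sum_a|g_a(x)-g_a(y)|&\le\lambda\, d(x,y),\label{E:upper}\\
\sum_{a:\,x\in B_a}|g_a(x)-g_a(y)|&\ge t/2\qquad\text{if }d(x,y)\geq t.\label{E:lower}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ be the set of ordered pairs of distinct points of $X$, and set $\nabla f(u,v):=(f(u)-f(v))/d(u,v)$. Then $\nabla$ embeds $\Lip_0(X)$ isometrically into $\ell^\infty(E)$. Factor the identity of $\F(X)$ as $QJ$ through an $L^1$-space, with $\|J\|\|Q\|\le\lambda$. Extending $Q^*$ to $\ell^\infty(E)$ and composing with $J^*$, we obtain $P:\ell^\infty(E)\to\Lip_0(X)$ with $\|P\|\le\lambda$ and $P\nabla=\mathrm{id}$.

For $x\in F$, let $f_x:=\max\{t-d(x,\cdot),0\}$, so that $P\nabla f_x$ differs from $f_x$ by a constant. Choose $\eps>0$ with $\eps\lambda\diam(F)\le t/2$. Partition $E$ into finitely many nonempty sets $E_a$ such that, as $(u,v)$ ranges over $E_a$, the sets $F\cap B(u;t)$ and $F\cap B(v;t)$ do not change and each $\nabla f_x$ varies by at most $\eps$. Let $B_a$ be the union of these two sets, and let $g_a:=P\one_{E_a}$. Every signed sum $\sum_a\pm\one_{E_a}$ has norm at most $1$, which gives \eqref{E:upper}.

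Let $c_{x,a}$ be a value of $\nabla f_x$ on $E_a$. Then $|c_{x,a}|\le1$, and $c_{x,a}=0$ unless $x\in B_a$. Moreover, $\|\nabla f_x-\sum_ac_{x,a}\one_{E_a}\|_\infty\le\eps$. If $d(x,y)\ge t$, then applying $P$ gives
\[t=f_x(x)-f_x(y)\le\sum_{a:\,x\in B_a}|g_a(x)-g_a(y)|+\eps\lambda\,d(x,y),\]
and \eqref{E:lower} follows.
\end{proof}

For $S\subset U\subset F$, let $\partial_US$ be the set of unordered pairs with one point in $S$ and the other in $U\setminus S$, and write $\partial S:=\partial_FS$. Given a finite nonnegative measure $\nu$ on the unordered pairs in $F$, put
\[\ell(U):=\sum_{\{x,y\}\subset U}\nu(\{x,y\})\,d(x,y).\]

\begin{lemma}\label{L:isoperimetry}
Suppose $m$ is a nonnegative measure on $F$ such that $m(S)\le\nu(\partial S)$ whenever $\diam(S)\le6t$. Then $m(F)\le34\lambda\,\ell(F)/t$.
\end{lemma}

\begin{proof}
For $U\subset F$, let $w(U)$ be the largest measure of a subset of $U$ of diameter at most $2t$. Choose a partition $\mathcal U$ of $F$ that maximizes
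\[\sum_{U\in\mathcal U}\big(w(U)-2\nu(\partial U)\big).\]
For each $U\in\mathcal U$, pick a nonempty set $A_U\subset U$ that attains $w(U)$ and a point $o_U\in A_U$. Put $H_U:=U\cap B(o_U;2t)$, so that $A_U\subset H_U$.

We first bound the measure of the sets $H_U$, using the ball growing argument of \cite{LR99}. Apply the hypothesis to $U\cap B(o_U;r)$ and average over $r\in[2t,3t]$ to get
\[m(H_U)\le\nu(\partial U)+\ell(U)/t.\]
Comparing $\mathcal U$ with the partition $\{F\}$ shows that
\[2\sum_U\nu(\partial U)\le\sum_Uw(U)\le\sum_Um(H_U).\]
Since $\sum_U\ell(U)\le\ell(F)$, these two inequalities give
\begin{equation}\label{E:heavy}
\sum_Um(H_U)\le2\ell(F)/t.
\end{equation}

Next we bound the measure of $U\setminus H_U$. Let $S\subset U$. Splitting $U$ into $S$ and $U\setminus S$ cannot increase the maximized sum, so
\[w(S)+w(U\setminus S)-w(U)\le4\nu(\partial_US).\]
Also, $w(U\setminus S)\ge m(A_U\setminus S)\geq w(U)-m(S\cap H_U)$. Hence, for each set $B_a$ from Lemma~\ref{L:flows},
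\[m(S\cap B_a)\le2w(S)\le2m(S\cap H_U)+8\nu(\partial_US).\]
Put $h_a:=|g_a-g_a(o_U)|$. Taking $S=\{x\in U:h_a(x)>s\}$ and integrating over $s>0$, we obtain
\[\int_{U\cap B_a}h_a\,dm\le2\int_{H_U}h_a\,dm+8\sum_{\{x,y\}\subset U}\nu(\{x,y\})\,|g_a(x)-g_a(y)|.\]
Now sum over $a$, using \eqref{E:lower} on the left and \eqref{E:upper} on the right. This yields
\[\frac t2\,m(U\setminus H_U)\le4\lambda t\,m(H_U)+8\lambda\,\ell(U).\]
Therefore $m(U)\le9\lambda\,m(H_U)+16\lambda\,\ell(U)/t$. Summing over $U$ and using \eqref{E:heavy} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:padded}}

The theorem is the combination of the next two lemmas. The first uses linear programming duality and the rounding procedure of \cite{KT02}.

\begin{lemma}\label{L:separating}
If $\lambda>\gamma(X)$, then $X$ is $204\lambda$-separating.
\end{lemma}

\begin{proof}
Given $F$ and $\Delta$, let $t:=\Delta/6$. We claim that there are weights $c_S\geq0$, indexed by the sets $S\subset F$ of diameter at most $\Delta$, such that
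\[\sum_{S\ni x}c_S\ge1\quad\text{and}\quad\sum_{S:\,\{x,y\}\in\partial S}c_S\le\frac{34\lambda\,d(x,y)}t\qquad\text{for all }x,y\in F.\]
Otherwise, Farkas' lemma provides nonnegative multipliers $m$ and $\nu$ for the two families of constraints such that $m(S)\le\nu(\partial S)$ for every such $S$, while $m(F)>34\lambda\ell(F)/t$. This contradicts Lemma~\ref{L:isoperimetry}.

Draw sets $S_1,S_2,\dots$ independently with probabilities proportional to $c_S$, and group the points of $F$ according to the first set that contains them. Two points $x,y$ are separated exactly when the first set that meets $\{x,y\}$ contains only one of them. The probability of this event is at most $34\lambda\,d(x,y)/t=204\lambda\,d(x,y)/\Delta$.
\end{proof}

To create gaps between the cells of a partition, we smooth them by means of an independent partition at a smaller scale.

\begin{lemma}\label{L:two_scales}
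Every $K$-separating space is $16K^2$-padded.
\end{lemma}

\begin{proof}
Fix $F$ and $t$. Take independent separating partitions $\mathcal V$ and $\mathcal U$ of $F$ with diameter bounds $2Kt$ and $16K^2t$, respectively. Order $F$, and let $z(x)$ be the first point of the cell of $\mathcal V$ containing $x$. For each fixed $U\subset F$, define
\[\psi_U(x):=\PP\big(z(x)\in U\big),\qquad U^*:=\{x\in U:\psi_U(x)\ge3/4\}.\]
Note that $|\psi_U(x)-\psi_U(y)|\le d(x,y)/(2t)$. We check that the nonempty sets $U^*$ with $U\in\mathcal U$ form the required family.

Their diameters are at most $16K^2t$. If $x\in U_1^*$ and $y\in U_2^*$ for distinct cells $U_1,U_2$, then $\psi_{U_1}(x)\ge3/4$ and $\psi_{U_1}(y)\le1/4$, so $d(x,y)\ge t$. Finally, let $\mathcal U(x)$ be the cell containing $x$. Since $d(x,z(x))\le2Kt$, independence gives
\[\EE\big[1-\psi_{\mathcal U(x)}(x)\big]=\PP\big(z(x)\notin\mathcal U(x)\big)\le\frac{K\cdot2Kt}{16K^2t}=\frac18.\]
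By Markov's inequality, $x\in\mathcal U(x)^*$ with probability at least $1/2$.
\end{proof}

\subsection{Partitions of Unity on Neighborhoods}

The gaps allow us to build partitions of unity on a neighborhood of a padded set inside any ambient space (compare \cite[Section 3]{LN05}). We give a construction that requires neither separability nor local compactness.

\begin{lemma}\label{L:kernels}
Suppose $A\subset X$, and $\rho$ is a metric on $A$ such that $d\le\rho\le Dd$ and $(A,\rho)$ is $\beta$-padded. Given $t>0$, let $N:=\{x\in X:d(x,A)<t\}$. There is a map $p:N\to\Prob(A)$ such that, for all $x,y\in N$,
\begin{enumerate}[(i)]
\item $\|p(x)-p(y)\|_1\le8d(x,y)/t$, and
\item $\rho(a,z)\le12\beta Dt$ whenever $z\in\supp p(x)$, $a\in A$, and $d(x,a)<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subset A$ be finite. Apply the definition of padding to $(F,\rho)$ at scale $6Dt$. We obtain a random family $\mathcal C$ whose members have $\rho$-diameter at most $6\beta Dt$ and mutual $d$-distances at least $6t$. For $x\in N$, define a nonnegative $\ell^1$-vector, indexed by the nonempty sets $S\subset F$, by
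\[u^F_x(S):=\PP(S\in\mathcal C)\,\phi\big(d(x,S)/t\big).\]
At most one member of $\mathcal C$ is at distance less than $2t$ from a given point. Hence $\|u_x^F\|_1\le1$ and $\|u^F_x-u^F_y\|_1\le2d(x,y)/t$. If $d(x,F)\le t$, then $\|u_x^F\|_1\ge1/2$. Furthermore, suppose $a,b\in A$ satisfy $d(x,a)<t$ and $d(y,b)<t$. If $u_x^F$ and $u_y^F$ are both positive at $S$, then $a$ and $b$ are both at $d$-distance less than $3t$ from $S$. Thus
\begin{equation}\label{E:disjoint}
\rho(a,b)>12\beta Dt\quad\Longrightarrow\quad u_x^F\wedge u_y^F=0.
\end{equation}

Take an ultrafilter on the finite subsets of $A$ that contains $\{F:a\in F\}$ for every $a\in A$. In the ultraproduct, which we identify with a space $L^1(\Omega)$, we obtain functions $u_x\ge0$ with $\|u_x\|\ge1/2$ and $\|u_x-u_y\|\le2d(x,y)/t$. They also satisfy \eqref{E:disjoint}.

By Zorn's lemma, there is a maximal family $\{v_\alpha\}$ of pairwise disjoint, nonzero, nonnegative elements of $L^1(\Omega)$ such that $v_\alpha\le u_{y_\alpha}$ for some $y_\alpha\in N$. Put $\Omega_\alpha:=\{v_\alpha>0\}$, and choose $z_\alpha\in A$ with $d(y_\alpha,z_\alpha)<t$. For fixed $x$, only countably many of the integrals $\int_{\Omega_\alpha}u_x$ are nonzero. The part of $u_x$ outside the corresponding sets $\Omega_\alpha$ is disjoint from every $v_\alpha$, so it vanishes by maximality. Therefore
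\[p(x):=\frac1{\|u_x\|}\sum_\alpha\Big(\int_{\Omega_\alpha}u_x\Big)\delta_{z_\alpha}\]
is a probability vector. Property (ii) follows from \eqref{E:disjoint}. Property (i) holds because
\[\|p(x)-p(y)\|_1\le\Big\|\frac{u_x}{\|u_x\|}-\frac{u_y}{\|u_y\|}\Big\|\le\frac{2\|u_x-u_y\|}{\|u_x\|}\le\frac{8d(x,y)}t.\qedhere\]
\end{proof}

\section{Free Spaces over Unions and Quotients}\label{S:two}

\subsection{Adjoining a Padded Space}

We begin with a Whitney-type construction in the style of \cite{LN05}. It uses only the geometry of the set being adjoined, and it also controls the kernel of the resulting projection.

\begin{proposition}\label{P:adjoin}
Suppose $X=A\cup Y$, where $A$ is $\beta$-padded and $Y$ is closed. Then there is a projection of $\F(X)$ onto $\F(Y)$ of norm $\lesssim\beta$. Consequently, $\F(X)\approx\F(Y)\oplus\F(X/Y)$. Moreover, $\F(X/Y)$ is complemented in $W:=\F(A)\oplus_1\ell^1(\Z\times A)$.
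\end{proposition}

\begin{proof}
For $j\in\Z$, let $p_j:A\to\Prob(A)$ be given by Lemma~\ref{L:kernels} with $\rho=d$ and $t=2^j$. Define $G_j:A\to W$ by
\[G_j(x):=\big(\delta_x-p_j(x),\ \beta2^jp_j(x)\big),\]
where the second entry is placed in $\ell^1(\{j\}\times A)$. Since $\supp p_j(x)\subset B(x;12\beta2^j)$, we have $\|G_j(x)\|\lesssim\beta2^j$. We also have $\|G_j(x)-G_j(y)\|\lesssim\beta d(x,y)$. Indeed, this follows from \eqref{E:TV} and Lemma~\ref{L:kernels}(i) when $d(x,y)\le2^j$, and from the norm bound otherwise.

Let $\chi_j$ be the continuous function that equals $1$ at $2^j$, vanishes outside $(2^{j-1},2^{j+1})$, and is affine on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. These functions sum to $1$ on $(0,\infty)$, and at most two of them are nonzero at any point. For $x\in A$, set
\[\Theta(x):=\sum_j\chi_j\big(d(x,Y)\big)\,G_j(x).\]
Since $\chi_j$ is $2^{1-j}$-Lipschitz, each summand has Lipschitz constant $\lesssim\beta$, and hence so does $\Theta$. In addition, $\|\Theta(x)\|\lesssim\beta d(x,Y)$. Setting $\Theta=0$ on $Y$ therefore gives a map on $X$ with Lipschitz constant $\lesssim\beta$. Let $J:\F(X)\to W$ be its linearization.

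Define $Q:W\to\F(X)$ to be the inclusion on $\F(A)$. If $d(z,Y)<14\beta2^j$, choose $y_{j,z}\in Y$ with $d(z,y_{j,z})<14\beta2^j$, and let $Q$ send the unit vector $e_{j,z}$ to $(\delta_z-\delta_{y_{j,z}})/(\beta2^j)$. Let $Q$ send the remaining unit vectors to $0$. Then $\|Q\|\le14$, and only unit vectors of the first kind occur in $\Theta(x)$. For $x\in X\setminus Y$, it follows that
\[\delta_x-Q\Theta(x)=\sum_{j,z}\chi_j\big(d(x,Y)\big)\,p_j(x)(z)\,\delta_{y_{j,z}}\in\Prob(Y).\]
For $x\in Y$, the left side equals $\delta_x$. Hence $\mathrm{id}-QJ$ is a projection onto $\F(Y)$. Its kernel is isomorphic to $\F(X)/\F(Y)=\F(X/Y)$. This kernel is the range of the projection $QJ$, which factors through $W$, so it is complemented in $W$.
\end{proof}

\subsection{Free Spaces Complemented in $L^1$}

Acuaviva \cite{Acu26} has shown that a complemented subspace of $L^1([0,1])$ need not be isomorphic to an $L^1$-space. The next theorem says that there is no such example among free spaces. For separable $X$, it follows by the argument of \cite[Theorem 3.10]{FG22}. The additional work is for the nonseparable case.

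Given a complete space $X$, let $X'$ be the closed set of points all of whose neighborhoods contain a fragment. Given a cardinal $\tau$, let $V_\tau$ be the $\ell^1$-sum of $\tau$ copies of $L^1([0,1])$, with $V_0=\{0\}$.

\begin{theorem}\label{T:classification}
If $\gamma(X)<\infty$, then $\F(X)$ is isomorphic to an $L^1$-space. More precisely, if $X$ is also complete and infinite, then
\[\F(X)\approx\ell^1(\kappa)\oplus V_\tau,\qquad\text{where }\kappa=\dens X\text{ and }\tau=\dens X'.\]
\end{theorem}

\begin{proof}
It suffices to prove the second statement. Replacing the domain of a fragment by the support of Lebesgue measure on that domain shows that every fragment contains a fragment lying in $X'$. Consequently, $X\setminus X'$ contains no fragment, while every ball of positive radius in the space $X'$ contains one. In particular, $\tau$ is zero or infinite.

Put $M:=X/X'$ if $X'\neq\emptyset$, and $M:=X$ otherwise. By Theorem~\ref{T:padded} and Proposition~\ref{P:adjoin} with $A=X$,
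\[\F(X)\approx\F(M)\oplus\F(X'),\]
where $\F(\emptyset):=\{0\}$. Both summands are therefore complemented in $L^1$-spaces.

\medskip
Step 1: $\F(M)\approx\ell^1(S)$ for some set $S$. Away from the collapsed point, the metric of $M$ agrees locally with $d$. It follows that $M$ is complete and contains no fragment. By Lemma~\ref{L:facts}(a), $\F(M)$ has the Radon--Nikod\'ym property. Factor its identity as $QJ$ through an $\ell^1$-sum of spaces $L^1(\mu_a)$ with $\mu_a$ finite. Applying Lemma~\ref{L:facts}(b) to the restriction of $Q$ to each summand shows that $\F(M)$ is complemented in an $\ell^1$-sum of copies of $\ell^1$. Now apply Lemma~\ref{L:facts}(c).

\medskip
If $\tau=0$, then $|S|=\kappa$ and we are done. Assume from now on that $\tau$ is infinite.

\medskip
Step 2: $\F(X')$ is complemented in $V_\tau$. Factor the identity of $\F(X')$ as $QJ$ through an $\ell^1$-sum of spaces $L^1(\mu_a)$ with $\mu_a$ finite. Since $\F(X')$ has density $\tau$, at most $\tau$ summands are needed. The unit ball of $L^2(\mu_a)$ is weakly compact in $L^1(\mu_a)$ and has dense span. By Lemma~\ref{L:facts}(d), the space $Q(L^1(\mu_a))$ is separable, so its points are separated by a sequence of functionals $f_n$.

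Let $\Sigma_a$ be the $\sigma$-algebra generated by the functions in $L^\infty(\mu_a)$ that represent the functionals $f_n\circ Q$. For $g\in L^1(\mu_a)$, each $f_n$ takes the same value at $Qg$ and at $Q\,\EE[g\,|\,\Sigma_a]$, so these two vectors are equal. After composing $J$ with these conditional expectations, we may replace each $L^1(\mu_a)$ by the separable space $L^1(\Sigma_a,\mu_a)$. Each of the latter is $1$-complemented in $L^1([0,1])$.

\medskip
Step 3: $V_\tau$ is complemented in $\F(X')$. By Lemma~\ref{L:facts}(f), the space $X'$ contains $\tau$ pairwise disjoint balls $B(x_a;2r_a)$ with $r_a>0$. By Lemma~\ref{L:facts}(e), there are fragments $\Gamma_a\subset X'\cap B(x_a;r_a)$ such that $L^1([0,1])$ is $2$-complemented in $\F(\Gamma_a)$. Proposition~\ref{P:adjoin} provides uniformly bounded projections $P_a$ of $\F(X)$ onto $\F(\Gamma_a)$. Fix $o_a\in\Gamma_a$, and for $x\in X'$ set
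\[\Theta_a(x):=\phi\big(d(x,x_a)/r_a\big)\,P_a(\delta_x-\delta_{o_a}).\]
Since $d(x,o_a)\le3r_a$ wherever the cutoff is nonzero, $\Theta_a$ is $4\|P_a\|$-Lipschitz. At most one $\Theta_a$ is nonzero at any point. Hence $(\Theta_a)_a$ is a Lipschitz map from $X'$ into the $\ell^1$-sum of the spaces $\F(\Gamma_a)$. Its linearization is a left inverse of the summation map from this $\ell^1$-sum into $\F(X')$. This proves Step 3.

\medskip
By Lemma~\ref{L:facts}(g), we have $\F(X')\approx V_\tau$, and so $\F(X)\approx\ell^1(S)\oplus V_\tau$. Comparing densities gives $\max\{|S|,\tau\}=\kappa$. Since $V_\tau\approx\ell^1(\tau)\oplus V_\tau$, the theorem follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T:union} and \ref{T:one_sided}}

\begin{proof}[Proof of Theorem \ref{T:one_sided}]
By Theorem~\ref{T:padded}, the set $A$ is padded. Proposition~\ref{P:adjoin} gives the direct sum decomposition and shows that $\gamma(X/Y)<\infty$. Now apply Theorem~\ref{T:classification} to $X/Y$.
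\end{proof}

\begin{proof}[Proof of Theorem \ref{T:union}]
We may assume that $X$ is complete and that each $X_i$ is closed. If every $\F(X_i)$ is isomorphic to an $L^1$-space, then so is $\F(X)$, by Theorem~\ref{T:one_sided} and induction on $k$.

Conversely, suppose $\F(X)$ is isomorphic to an $L^1$-space. By Theorem~\ref{T:padded} and Proposition~\ref{P:adjoin} with $A=X$, each $\F(X_i)$ is complemented in $\F(X)$. Hence $\gamma(X_i)<\infty$, and Theorem~\ref{T:classification} applies.

Finally, suppose $X$ is infinite. Every fragment in $X$ contains a fragment lying in a single $X_i$, so $X'=\bigcup_iX_i'$. Thus $\dens X=\max_i\dens X_i$ and $\dens X'=\max_i\dens X_i'$. Finite pieces contribute only finite-dimensional summands. The formula in Theorem~\ref{T:classification} now shows that $\F(X)\approx\bigoplus_i\F(X_i)$.
\end{proof}

\section{Free Spaces over Unions of Many Pieces}\label{S:many}

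\subsection{A Splitting Theorem}

Theorem~\ref{T:log} rests on the following result, in which the free spaces of the pieces need not be related to $L^1$. Let $E$ again denote the set of ordered pairs of distinct points of $X$.

\begin{theorem}\label{T:splitting}
Suppose $X=X_1\cup\dots\cup X_k$ with $k\geq2$, and each $X_i$ is bi-Lipschitz equivalent with distortion at most $D$ to a $\beta$-padded space $Y_i$. Then $\F(X)$ is $K$-complemented in
\[W:=\ell^1(E)\oplus_1\F(Y_1)\oplus_1\dots\oplus_1\F(Y_k)\]
for some $K\lesssim\beta D\log k$.
\end{theorem}

\begin{proof}
After rescaling, we may write $Y_i=(X_i,\rho_i)$ with $d\le\rho_i\le Dd$. Put $b:=\beta D$. Define $Q:W\to\F(X)$ by $Qe_{(u,v)}:=(\delta_u-\delta_v)/d(u,v)$ on $\ell^1(E)$, and on $\F(Y_i)$ as the operator induced by the inclusion $Y_i\to X$. Then $\|Q\|\le1$. We will construct a right inverse of $Q$ of norm $\lesssim b\log k$.

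For $j\in\Z$, let $p_{i,j}$ be the map given by Lemma~\ref{L:kernels} for $(X_i,\rho_i)$ and $t=2^j$. Part (ii) of that lemma has the following consequence.
\begin{enumerate}
\item[$(*)$] Suppose $d(x,y)\le2^j$. Consider those of $p_{i,j}(x)$, $p_{i,j+1}(x)$, $p_{i,j}(y)$, $p_{i,j+1}(y)$ that are defined. The union of their supports has $\rho_i$-diameter $\lesssim b2^j$, and all of its points are at $d$-distance $\lesssim b2^j$ from $x$.
\end{enumerate}

\medskip
Step 1: Choosing a piece at each scale. Let $\prec$ be a uniformly random ordering of $\{1,\dots,k\}$, with first element $i_*$. Independently, let $\theta$ be uniform in $[1/2,1]$. For $x\in X$ and $j\in\Z$, define the \emph{leader} $i_j(x)$ to be the first index $i$ with $d(x,X_i)<\theta2^j$. As $j$ increases, the leader can only move earlier in the ordering, and it equals $i_*$ for all large $j$.

Call $i$ a \emph{record} for $x$ if $d(x,X_i)<d(x,X_l)$ for every $l\prec i$. The set $R(x)$ of records does not depend on $\theta$, and it contains every leader of $x$. The index in position $n$ of the ordering is a record with probability at most $1/n$. Hence
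\begin{equation}\label{E:records}
\EE|R(x)|\le1+\frac12+\dots+\frac1k\lesssim\log k.
\end{equation}

\medskip
Step 2: Defining the lift. Put $q_j(x):=p_{i_j(x),j}(x)$. We define $v_j(x)\in W$ in two cases. If $i_j(x)=i_{j+1}(x)=i$, set
\[v_j(x):=q_j(x)-q_{j+1}(x)\in\F(Y_i).\]
Otherwise, we call $j$ a \emph{switch} for $x$ and set
\[v_j(x):=\sum_{(z,z')\in E}d(z,z')\,q_j(x)(z)\,q_{j+1}(x)(z')\,e_{(z,z')}\in\ell^1(E).\]
There are fewer than $|R(x)|$ switches. In both cases $Qv_j(x)=q_j(x)-q_{j+1}(x)$. By $(*)$ and \eqref{E:TV},
\begin{equation}\label{E:size}
\|v_j(x)\|\lesssim b2^j\qquad\text{and}\qquad\|q_j(x)-\delta_x\|_{\F(X)}\lesssim b2^j.
\end{equation}
Fix a point $o_i$ in each $X_i$. For any $n$ with $i_n(x)=i_*$, define
\begin{equation}\label{E:lift}
\Theta(x):=\sum_{j<n}v_j(x)+\big(q_n(x)-\delta_{o_{i_*}}\big),
\end{equation}
where the last term lies in $\F(Y_{i_*})$. By \eqref{E:size}, the series converges absolutely and $Q\Theta(x)=\delta_x-\delta_{o_{i_*}}$. The value of $\Theta(x)$ does not depend on $n$.

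\medskip
Step 3: An estimate for fixed $\prec$ and $\theta$. Let $x\ne y$, and let $j_0$ be the largest integer $j$ such that $2^j\le d(x,y)$ or $i_j(x)\ne i_j(y)$. We claim that
\begin{equation}\label{E:pointwise}
\|\Theta(x)-\Theta(y)\|\lesssim b\,2^{j_0}+b\,|R(x)|\,d(x,y).
\end{equation}
Use the same large $n>j_0$ in \eqref{E:lift} for both points. By \eqref{E:size}, the terms with $j\le j_0$ contribute $\lesssim b2^{j_0}$.

For $j>j_0$, we have $d(x,y)<2^j$, and the two points have a common leader $i$. Lemma~\ref{L:kernels}(i) gives $\|q_j(x)-q_j(y)\|_1\le8d(x,y)/2^j$. By $(*)$ and \eqref{E:TV}, it follows that
\begin{equation}\label{E:ends}
\|q_j(x)-q_j(y)\|_{\F(Y_i)}\lesssim b\,d(x,y).
\end{equation}
The two points have the same switches $j>j_0$. At each of them, $(*)$ gives
\begin{align*}
\|v_j(x)-v_j(y)\|&\lesssim b2^j\big(\|q_j(x)-q_j(y)\|_1+\|q_{j+1}(x)-q_{j+1}(y)\|_1\big)\\
&\lesssim b\,d(x,y).
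\end{align*}
The switches divide $\{j_0+1,\dots,n\}$ into at most $|R(x)|$ intervals on which the leader is constant. On each interval, the remaining terms of $\Theta(x)-\Theta(y)$ lie in a single space $\F(Y_i)$ and telescope. They leave at most two terms of the form $\pm(q_j(x)-q_j(y))$, which are bounded by \eqref{E:ends}. This proves \eqref{E:pointwise}.

\medskip
Step 4: Averaging. Let $I_i$ be the closed interval with endpoints $d(x,X_i)$ and $d(y,X_i)$. Its length $|I_i|$ is at most $d(x,y)$. If $i_j(x)\ne i_j(y)$, and $i$ is the earlier of these two indices, then $i\in R(x)\cup R(y)$ and $\theta2^j\in I_i$. Therefore
\[2^{j_0}\le d(x,y)+\sum_{i\in R(x)\cup R(y)}\ \sum_{j\in\Z}2^j\,\one_{\{\theta2^j\in I_i\}}.\]
Since $\theta2^j$ is uniform in $[2^{j-1},2^j]$, the inner sum has expectation $2|I_i|$. The records are independent of $\theta$, so \eqref{E:records} and \eqref{E:pointwise} give
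\[\EE\|\Theta(x)-\Theta(y)\|\lesssim b\,(\log k)\,d(x,y).\]
For fixed $x$ and $\prec$, the vector $\Theta(x)$ depends on $\theta$ only through the $k$ quantities $\inf\{j:d(x,X_i)<\theta2^j\}$, so it is a step function of $\theta$. Thus $x\mapsto\EE\,\Theta(x)$ is a well-defined map into $W$ with Lipschitz constant $\lesssim b\log k$. Its linearization $J$ satisfies $QJ(\delta_x-\delta_y)=\delta_x-\delta_y$, and so $QJ=\mathrm{id}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:log}}

\begin{proof}
For (i), Theorem~\ref{T:padded} shows that the spaces $Y_i$ are $\beta$-padded with $\beta\lesssim\lambda^2$. The space $W$ in Theorem~\ref{T:splitting} is $2\lambda$-complemented in an $L^1$-space. Hence $\gamma(X)\lesssim\lambda^3D\log k$.

For (ii), put $r:=1+\lfloor\log_4k\rfloor$. Since $\gamma\geq1$, we may assume that $Dr$ exceeds any given universal constant. Three-regular expanders exist on every sufficiently large even number $n$ of vertices. They have diameter $\lesssim\log n$, and every embedding of one into an $L^1$-space has distortion $\gtrsim\log n$ \cite{LLR95}. Choose such a graph $X$ with $\diam(X)\le Dr$ and $\log n\gtrsim Dr$. Since $X$ embeds isometrically into $\F(X)$, we get $\gamma(X)\gtrsim D\log k$.

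A ball of radius $r-1$ in $X$ contains at most $4^{r-1}\le k$ vertices. Greedy coloring therefore covers $X$ by $k$ sets, within each of which all nonzero distances lie in $[r,Dr]$. Each such set is bi-Lipschitz equivalent with distortion at most $D$ to a space $Y_i$ in which all nonzero distances equal $2$. The space $\F(Y_i)$ is the hyperplane of vectors with sum zero in $\ell^1(Y_i)$, so $\gamma(Y_i)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:trees}]
The free space of an $\R$-tree $T$ is isometric to an $L^1$-space \cite[Corollary 3.3]{God10}. By Theorem~\ref{T:padded} and Proposition~\ref{P:adjoin}, every subset $Y\subset T$ satisfies $\gamma(Y)\lesssim1$. The upper bounds now follow from Theorem~\ref{T:log}(i). The expanders above show that they are optimal, because the spaces $Y_i$ there are sets of leaves of stars.
\end{proof}

\begin{remark}\label{R:open}
We leave two questions open.

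First, we do not know the best exponent of $\lambda$ in Theorem~\ref{T:log}(i). The pieces of the expanders above satisfy $\gamma(X_i)\le2D$, so this exponent lies between $1$ and $3$.

Second, we do not know whether Theorem~\ref{T:union} has an analogue for free spaces that merely \emph{embed} into $L^1$-spaces. Proposition~\ref{P:adjoin} and induction show that embeddability does pass to the union whenever all but at most one of the pieces are padded. However, Lemma~\ref{L:flows} uses a projection, so our argument does not derive padding from an embedding alone.
\end{remark}

\end{document}
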